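\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\cR{\mathcal R}
\def\cG{\mathcal G}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\va{\varepsilon}
\def\bxi{\pmb\xi}
\def\NI{\mathrm{NI}_{p,\infty}}
\DeclareMathOperator{\Er}{Er}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{Sharp bounds for empirical approximation of $L_p$ norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 41A65; Secondary 60E15, 46B20, 60B20.}
\keywords{Marcinkiewicz discretization, empirical moments, restricted isometry
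property, chaining, uniform convexity}

\begin{abstract}
We estimate how far the empirical moments $\frac1m\sum_{j=1}^m|f(\xi^j)|^p$ can
be from $\|f\|_p^p$, uniformly over a class of functions. For arbitrary classes,
we remove the iterated logarithm from the chaining bound of Dai, Kosov and
Murasko, and for $p>2$ we remove every logarithm. We also prove an estimate for
uniformly convex classes, whose method leads to two sharp sampling theorems.

First, let $p\ge2$, and consider $N$-dimensional spaces on which
$\|f\|_\infty^p\le H\|f\|_p^p$, with $H\ge2N$. In the worst case, the number of
random points needed to discretize the $L_p$ norm with accuracy $\va$ and failure
probability $\delta$ is, up to constants depending only on $p$,
\[
H\va^{-2}\bigl(\log(N/\delta)+\min\{N,\va^{-p}\}^{1-2/p}\bigr).
\]

Second, for $1\le p\le2$, we show that $C(p)\va^{-2}Ks\log(2Ks)\log(eN/s)$
random points discretize the $L_p$ norm of all $s$-sparse functions of a bounded
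$N$-element Riesz system with constant $K$. For $p<2$ this gains a factor of at
least $\log s\log\log s$ over the known bound. For $p=2$ it gives the restricted
isometry property with the sharp dependence on the distortion.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The discretization problem}
Fix a probability space $(\Omega,\mu)$ and an $N$-dimensional real or complex
space $X_N$ of bounded measurable functions on it. Points $\xi^1,\dots,\xi^m$
give a \emph{Marcinkiewicz discretization} of the $L_p$ norm if every $f\in X_N$
satisfies
\begin{equation}\label{mz}
(1-\va)\|f\|_{L_p(\mu)}^p\le\frac1m\sum_{j=1}^m|f(\xi^j)|^p
\le(1+\va)\|f\|_{L_p(\mu)}^p .
\end{equation}
We ask how many random points this takes. A \emph{random sample} will mean a
sequence $\bxi=(\xi^1,\dots,\xi^m)$ of independent points whose distributions
average to $\mu$. The main example is an i.i.d.\ sample from $\mu$.

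\subsection{The Nikolskii condition}
The notation $X_N\in\NI(H)$ means that
\[
\|f\|_\infty^p:=\sup_\Omega|f|^p\le H\|f\|_{L_p(\mu)}^p,\quad\forall\,f\in X_N.
\]
For $p\ge2$ this forces $H\ge N$.

\subsection{Prior work}
Let $p>2$ and $X_N\in\NI(H)$.

\smallskip\noindent\textbf{(i) Fixed accuracy.}
Kosov \cite{Kos} showed that $C(p,\va)H(\log H)^p$ points suffice. Dai, Kosov
and Murasko \cite[Theorem~1.1]{DKM1} reached
$C(p)(\va^{-1}\log\va^{-1})^pH\log H(\log\log H)^{p-1}$, as a consequence of
their main theorem on arbitrary classes \cite[Theorem~3.1]{DKM1}. In the sequel
\cite{DKM2}, by an argument for $p$-convex balls, they lowered this for i.i.d.\
points to
\begin{equation}\label{old}
m\ge C(p)H\bigl(\va^{-p}+\va^{-2}\log(2N)\bigr).
\end{equation}

\smallskip\noindent\textbf{(ii) High accuracy.}
For sensitivity sampling, where the total sensitivity plays the role of $H$,
Woodruff and Yasuda \cite{WY} obtained $\va^{-2}H^{2-2/p}$ up to logarithms.
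Also, combining \cite[Corollary~4.4]{Kos} with Lewis's theorem \cite{Lew} gives
the sufficient condition $m\ge C(p)H\va^{-2}(N^{1-2/p}+\log m)$.

\smallskip\noindent\textbf{(iii) Lower bounds.}
Three examples in \cite[Section~4]{DKM2} give the orders $H\log N$,
$H\va^{-2}\log(1/\delta)$, and, when $H\asymp N$, $N\min\{N,\va^{-p}\}$. The
last of these holds for all choices of points, but it stops growing at
$\va=N^{-1/p}$.

\subsection{The exact order of the sample size}
Our first theorem determines the joint dependence on all four parameters. Put
\[
m_*:=\frac H{\va^2}\Bigl(\log\frac N\delta+\min\{N,\va^{-p}\}^{1-2/p}\Bigr).
\]

\begin{theorem}\label{Th-Nik}
Let $2\le p<\infty$, $N\ge2$, $\va\in(0,\frac12]$ and $\delta\in(0,\frac1{10}]$.
\begin{enumerate}
\item[(i)] If $X_N\in\NI(H)$ and $m\ge C(p)m_*$, then a random sample satisfies
\eqref{mz} on $X_N$ with probability at least $1-\delta$.
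\item[(ii)] For every $H\ge2N$ there are $(\Omega,\mu)$ and $X_N\in\NI(H)$ such
that, whenever $m<c(p)m_*$, an i.i.d.\ sample satisfies \eqref{mz} on $X_N$ with
probability less than $1-\delta$.
\end{enumerate}
The constants $C(p)$ and $1/c(p)$ stay bounded as $p\downarrow2$.
\end{theorem}

For $p>2$, i.i.d.\ points and $\va\ge N^{-1/p}$, part (i) is the known bound
\eqref{old}. For smaller $\va$ it divides the term $\va^{-p}$ of \eqref{old} by
$(\va^{-p}/N)^{1-2/p}$, and it has no $\log m$ term. Part (ii) shows that
nothing more can be gained in any range.

\subsection{Restricted isometry and universal discretization}
Let $\varphi_1,\dots,\varphi_N$ satisfy $\|\varphi_i\|_\infty\le1$, and write
$f_a=\sum_ia_i\varphi_i$. Let $\Sigma_s$ be the set of all $f_a$ with $a$
\emph{$s$-sparse}, that is, having at most $s$ nonzero entries. The system is an
\emph{$s$-sparse Riesz system with constant $K\ge1$} if
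\begin{equation}\label{riesz}
\|a\|_2^2\le K\|f_a\|_{L_2(\mu)}^2\quad\text{for all $s$-sparse }a\in\CC^N.
\end{equation}
For a rescaled orthonormal system and $p=2$, inequality \eqref{mz} on $\Sigma_s$
is the restricted isometry property of the sampled matrix.

For $p=2$ and fixed $K,\va$, Haviv and Regev \cite{HR} improved the bound of
Rudelson and Vershynin \cite{RV} to order $s(\log s)^2\log N$. Burstein,
Iosevich and Krause \cite{BIK} recently showed that
$C\va^{-5}s\log(2s/\va)\log(2eN/s)$ random rows of a flat unitary matrix
suffice, even on the larger cone $\|a\|_1\le\sqrt s\|a\|_2$. They remark that
$\va^{-5}$ can be lowered to $\va^{-2}\log(2/\va)$, and leave the sharp
dependence on $\va$ open. For $1\le p<2$, the best bound we know is
\cite[Theorem~1.2]{DKM1}:
\[
m\ge C(p)\va^{-2}\log(\va^{-1})\,Ks\log N\,\log s\,\log(Ks)\,\log\log(Ks).
\]
The case of a single subspace with $p<2$ was settled by Dai and Kosov \cite{DK}.

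\begin{theorem}\label{Th-univ}
Let $1\le p\le2$, $1\le s\le N$ and $\va,\delta\in(0,\frac12]$. Let
$\varphi_1,\dots,\varphi_N$ be a $2s$-sparse Riesz system with constant $K$; for
$p=2$, an $s$-sparse one is enough. If
\[
m\ge C(p)\frac{Ks}{\va^2}\Bigl(\log(2Ks)\log\frac{eN}s+\log\frac1\delta\Bigr),
\]
then with probability at least $1-\delta$ a random sample satisfies \eqref{mz}
for all $f\in\Sigma_s$.
\end{theorem}

Both logarithms and the factor $\va^{-2}$ are needed for the Walsh system; see
Remark~\ref{rem-walsh}.

\subsection{Notation}
We write $p'$ for the conjugate exponent and $\|\cdot\|_q$ for the $\ell_q$ norm.
Powers and products of vectors are taken coordinatewise. The norm of
$L_q(\bxi)$ is taken with respect to the empirical probability measure, and
$F(\bxi):=\{(f(\xi^j))_{j\le m}\colon f\in F\}$. For bounded $G\subset\CC^m$ put
\[
\cR_p(G):=\EE\sup_{x\in G}\sum_j\eta_j|x_j|^p,\qquad
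\cG_p(G):=\EE\sup_{x\in G}\sum_jg_j|x_j|^p,
\]
with independent random signs $\eta_j$ and independent standard Gaussians $g_j$.
It is enough to bound these quantities on finite subsets of $G$. Function
classes are assumed separable in the uniform norm. The constants $C,c$ are
absolute, and $C(p),c(p)$ depend only on $p$. Throughout, $r_k:=2^{1-k}$.

\subsection{Organization of the paper}
Section~\ref{sec2} reduces the upper bounds to estimates of $\cR_p$ and $\cG_p$,
and proves Theorem~\ref{Th-Nik}(ii). Section~\ref{sec3} states the two abstract
results, Theorems~\ref{Th-main} and~\ref{Th-conv}. Section~\ref{sec4} contains
three lemmas. Theorems~\ref{Th-main}, \ref{Th-Nik}(i) and~\ref{Th-univ} are
proved in Sections~\ref{sec5}, \ref{sec6} and~\ref{sec7}. The last two proofs use
Theorem~\ref{Th-conv}, which is proved in Section~\ref{sec8}.

\section{Probabilistic setting and lower bounds}\label{sec2}

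\subsection{Probabilistic framework}
For a class $F$ containing $0$, set
\[
\Er_p(F,\bxi):=\sup_{f\in F}\bigl|\|f\|_{L_p(\bxi)}^p-\|f\|_{L_p(\mu)}^p\bigr|.
\]
Symmetrization and the inequality $\cR_p\le\sqrt{\pi/2}\,\cG_p$ give
\begin{equation}\label{sym}
\EE\Er_p(F,\bxi)\le\frac4m\EE\cR_p(F(\bxi))\le\frac6m\EE\cG_p(F(\bxi)).
\end{equation}

\begin{lemma}\label{lem-red}
Let $0\in F$, and let $\|f\|_{L_p(\mu)}\le1$ and $\|f\|_\infty^p\le H$ on $F$.
Put $\lambda=m/H$. Let $\psi$ be a function with $\psi(u)/u$ nonincreasing.
Suppose that for every $\bxi\in\Omega^m$ the set $G=H^{-1/p}F(\bxi)$ satisfies
\[
\cG_p(G)\le\psi(u)\quad\text{whenever}\quad
u\ge\max\{\lambda,\ \sup\nolimits_{x\in G}\|x\|_p^p\}.
\]
If $\va\le\frac12$ and $\psi(\lambda)\le\va\lambda/24$, then
$\EE\Er_p(F,\bxi)\le\va/2$ and $\PP[\Er_p(F,\bxi)>\va]\le e^{-\va^2\lambda/15}$.
\end{lemma}

\begin{proof}
We may take $u=\lambda(1+\Er_p)$. Then \eqref{sym} gives
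$\EE\Er_p\le\frac\va4(1+\EE\Er_p)$, which proves the first claim.

Let $Z$ be a countable supremum of sums of independent centered variables with
values in $[-1,1]$, each sum having variance at most $v$. By
\cite[Theorem~1.1]{KR},
\[
\PP[Z\ge\EE Z+t]\le\exp\bigl(-t^2/(4\EE Z+2v+3t)\bigr).
\]
Apply this with $Z=\lambda\Er_p$, $v=\lambda$ and $t=\va\lambda/2$.
\end{proof}

\subsection{Limitations of random sampling}
In both examples below, $H\ge2N\ge4$, and we assume that an i.i.d.\ sample
satisfies \eqref{mz} with probability at least $1-\delta\ge\frac9{10}$. Each
example bounds $m$ from below by one of the two terms of $m_*$. Choosing the
example with the larger term proves Theorem~\ref{Th-Nik}(ii).

\begin{example}
Let $X_N$ be spanned by the indicators of $N$ disjoint sets of measure $1/H$.
Then $X_N\in\NI(H)$. Let $\nu_i$ count the sample points in the $i$th set, and
put $\lambda=m/H$. Inequality \eqref{mz} gives $|\nu_i-\lambda|\le\va\lambda$
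for all $i$. In particular $\nu_1\ge1$, so $\lambda\ge\frac23$.

The variance $v$ of $\nu_1$ satisfies $v\ge\frac34\lambda\ge\frac12$, and
$\EE(\nu_1-\lambda)^4\le3v^2+v\le5v^2$. By the Paley--Zygmund inequality,
$(\nu_1-\lambda)^2>v/4$ with probability at least $\frac9{80}>\frac1{10}$. Hence
$\va^2\lambda\ge\frac3{16}$.

Since $1/H\le\frac14$, Slud's inequality \cite{Sl} gives
$\PP[\nu_1\ge k]\ge\PP[g_1\ge(k-\lambda)/\sqrt v]$ for integers
$k\in[\lambda,m]$. Taking $k=\lfloor(1+\va)\lambda\rfloor+1\le3\lambda$, we get
\[
\pi:=\PP[\nu_1>(1+\va)\lambda]\ge e^{-C\va^2\lambda}.
\]
Multinomial counts satisfy $\PP[\max_i\nu_i\le t]\le\prod_i\PP[\nu_i\le t]$
\cite{Mal}. Thus $1-\delta\le e^{-N\pi}$, so $N\pi\le2\delta$. We conclude that
$m\ge cH\va^{-2}\log(N/\delta)$.
\end{example}

\begin{example}
Here we perturb an indicator in two opposite directions, as is also done in
\cite[Example~4.2]{DKM2}. Put $n=N-1$, $\alpha=2/H$ and $\lambda=\alpha m$. For
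$i\le n$ take an atom $(i,0)$ of mass $\alpha$ and two atoms $(i,\pm1)$ of mass
$\alpha/(2n)$ each. Their total mass is $N\alpha\le1$. Let $X_N$ consist of the
functions that vanish elsewhere and satisfy
\[
f_{c,h}(i,0)=h_i,\qquad f_{c,h}(i,\pm1)=c\pm\frac{h_i}{2p},
\qquad c\in\RR,\ h\in\RR^n.
\]
By convexity, $\|f_{c,h}\|_{L_p(\mu)}^p\ge\alpha(|c|^p+\|h\|_p^p)$. As
$(1+\frac1{2p})^p<2$, it follows that $X_N\in\NI(H)$. Testing \eqref{mz} on
$f_{1,0}$ gives $\lambda\ge\frac23$.

Let $W_i$ be the number of sample points at $(i,1)$ minus the number at
$(i,-1)$. For $\|h\|_p\le1$ we have
$\|f_{1,h}\|_{L_p(\mu)}^p=\|f_{1,-h}\|_{L_p(\mu)}^p\le3\alpha$. So \eqref{mz}
implies
\[
\sum_iW_i\Bigl[\Bigl(1+\frac{h_i}{2p}\Bigr)^p-\Bigl(1-\frac{h_i}{2p}\Bigr)^p\Bigr]
\le6\va\lambda .
\]
Since $(1+t)^p-(1-t)^p\ge2pt$ on $[0,1]$, maximizing over $h$ gives
$\|W\|_{p'}\le6\va\lambda$.

The vector $W$ is a sum of independent symmetric vectors. Expanding, we find
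\[
\EE\|W\|_2^2=\lambda,\qquad
\EE\|W\|_2^4\le3\lambda^2+\lambda\le\tfrac92\lambda^2,\qquad
\EE\|W\|_4^4\le\lambda(1+3\lambda/n).
\]
By the Paley--Zygmund and Markov inequalities, both $\|W\|_2^2\ge\lambda/4$ and
$\|W\|_4^4\le50\lambda(1+3\lambda/n)$ hold with probability at least
$\frac18-\frac1{50}>\frac1{10}$. So they hold together with \eqref{mz} for some
sample. H\"older's inequality gives
$\|W\|_{p'}^{p'}\ge\|W\|_2^2(\|W\|_2^2/\|W\|_4^4)^{1-p'/2}$, whence
\[
\va\ge c\lambda^{-1/p}(1+\lambda/n)^{1/p-1/2}.
\]
Treating $\lambda\le n$ and $\lambda>n$ separately, we obtain
$m\ge c(p)H\min\{\va^{-p},\va^{-2}N^{1-2/p}\}$.
\end{example}

\section{The main abstract results}\label{sec3}

\subsection{Arbitrary classes}
Talagrand's functional \cite{Tal} is
\[
\gamma_{p,q}(G,\|\cdot\|):=\inf\sup_{x\in G}
\Bigl(\sum_{n\ge0}\bigl[2^{n/p}\diam\cA_n(x)\bigr]^q\Bigr)^{1/q}.
\]
The infimum is over \emph{admissible} sequences: nested partitions $\cA_n$ of
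$G$ with $|\cA_0|=1$ and $|\cA_n|\le2^{2^n}$. Here $\cA_n(x)$ is the cell
containing $x$. Below, $p/(p-2)=\infty$ when $p=2$.

\begin{theorem}\label{Th-main}
Let $2\le p<\infty$, $1<q\le p$ and $\frac1{p_1}=\frac1q-\frac1p$. Let $F$ be a
class of bounded functions containing $0$. Suppose that for some $A\in(0,m]$,
\begin{equation}\label{hyp}
\EE\Bigl[\sup_{f\in F}\|f\|_{L_\infty(\bxi)}^{p-q}\cdot
\gamma_{p,q}\bigl(F,\|\cdot\|_{L_{p_1}(\bxi)}\bigr)^q\Bigr]\le A^{q/p}.
\end{equation}
Then $\EE\Er_p(F,\bxi)\le C(p)\,\Theta\,\bigl(1+\sup_{f\in F}\|f\|_{L_p(\mu)}^p\bigr)$,
where
\[
\Theta:=\Bigl(\frac Am\Bigr)^{1/p}\min\Bigl\{\frac p{p-2},\ \log\frac{em}A\Bigr\}^{1/q'}.
\]
\end{theorem}

Condition \eqref{hyp} is the chaining hypothesis of \cite[Theorem~3.1]{DKM1},
with $A=Hm_0$ and $q=p_0$. That theorem has $\log\log\frac m{m_0}+\log\frac mA$
in place of our minimum, and it needs $m\gtrsim A(\log\log\frac m{m_0})^{p/q'}$.
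Its moment and tail bounds are deduced from the expectation bound, so they
improve in the same way.

\begin{remark}
For $p>2$ the bound is optimal. Let $1\le A\le m$ and $t=(A/m)^{1/p}$. Let $\mu$
be uniform on $2m$ points, and let $F$ consist of $0$ and all functions with
values in $\{1-t,1+t\}$. Separate $0$ at level $1$, and pass to singletons once
$2^n>2m$. This gives \eqref{hyp} with $C(p)A$ in place of $A$. A function equal
to $1+t$ on exactly $m$ points, including the sample, shows that $\Er_p\ge pt$.
\end{remark}

\subsection{Uniformly convex classes}
Let $V$ be a finite-dimensional real vector space with real-linear maps
$f\mapsto f_j\in\CC$, $1\le j\le m$, which we call \emph{coordinates}. Diameters
in $V$ refer to the seminorm $\max_j|f_j|$, and $\cG_p(T)$ refers to the image
of $T\subset V$ in $\CC^m$. Fix weights $\sigma_j\in(0,1]$, and put
\[
S:=\sum_j\sigma_j,\qquad
\Delta\Phi(f,h):=\Phi(f)+\Phi(h)-2\Phi\bigl(\tfrac{f+h}2\bigr).
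\]

\begin{theorem}\label{Th-conv}
Let $2\le\theta\le p<\infty$ and $D_1,D_2\ge1$. Let $B\subset V$ be compact and
convex, with $|f_j|\le1$ on $B$. Let $\Phi\colon B\to[0,D_1]$ and
$\Psi\colon B\to[0,D_2]$ be continuous, and suppose that for all $f,h\in B$ and
all $j$,
\[
\Delta\Phi(f,h)\ge\sigma_j^{-1}|f_j-h_j|^p,\qquad
\Delta\Psi(f,h)\ge|f_j-h_j|^\theta .
\]
If $T\subset B$ and $\sum_j|f_j|^p\le u$ on $T$, then
\[
\cG_p(T)\le C(p)\Bigl[\sqrt{uD_1\log(e+S/D_1)}+D_2^{1/\theta}u^{1/\theta'}\Bigr].
\]
The constant is bounded on bounded ranges of $p$.
\end{theorem}

Estimates of this type go back to \cite{GR}; see also \cite{Kos} and
\cite[Lemma~2.1]{DKM2}. The features we need are the endpoint $p=2$ and the
explicit dependence on $D_1$ and $D_2$.

\section{Preliminaries: trees, cuts and subsampling}\label{sec4}

We use two standard Gaussian facts \cite{BLM}. The first is the Sudakov--Fernique
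inequality: if centered Gaussian processes satisfy
$\EE(X_f-X_h)^2\le\EE(Y_f-Y_h)^2$ for all $f,h$, then $\EE\sup X\le\EE\sup Y$.
The second is that a $\sqrt v$-Lipschitz function $Z$ of a standard Gaussian
vector satisfies $\EE e^{\beta(Z-\EE Z)}\le e^{\beta^2v/2}$.

Also, let $J$ be $\Phi$ plus an affine function, and let $z$ minimize $J$ on a
convex set $Q$. Since $J(\frac{f+z}2)\ge J(z)$, we have
\begin{equation}\label{growth}
J(f)\ge J(z)+\Delta\Phi(f,z),\quad\forall\,f\in Q.
\end{equation}

\subsection{Trees with costs}
A \emph{tree with costs} is a finite rooted tree whose non-root nodes carry
numbers $c(Q)\ge0$, with $\sum e^{-c(Q)}\le1$ over the children of each node.
The parent of $Q$ is $Q^-$. Nodes will be labelled by sets; distinct nodes may
have the same label.

\begin{lemma}\label{lem-tree}
Let $p\ge1$. Assign to each $f\in T$ a branch $Q_0(f),\dots,Q_n(f)$ of a tree
with costs, starting at the root. Let $Z_Q$ be random variables with
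$\EE e^{\beta Z_Q}\le e^{\beta^2v(Q)/2}$ for all $\beta>0$. Suppose that for all
$f\in T$,
\[
\sum_{k=1}^nr_k^pc(Q_k(f))\le\Gamma,\qquad\sum_{k=1}^nr_k^{-p}v(Q_k(f))\le U.
\]
Then $\EE\max_{f\in T}\sum_{k=1}^nZ_{Q_k(f)}\le2\sqrt{U\Gamma}$.
\end{lemma}

\begin{proof}
Let $\ell(Q)$ be the total cost of the path from the root to $Q$. Then
$\sum e^{-\ell(Q)}\le1$ on each level, and $\sum_kr_k^p\ell(Q_k(f))\le2\Gamma$.
Put $\beta_k=\beta r_k^{-p}$. By Jensen's inequality, with $Q$ ranging over
level $k$,
\[
\EE\max_Q\Bigl[Z_Q-\frac{\beta_kv(Q)}2-\frac{\ell(Q)}{\beta_k}\Bigr]
\le\frac1{\beta_k}\log\sum_Qe^{-\ell(Q)}\le0 .
\]
Summing over $k$ gives the bound $\beta U/2+2\Gamma/\beta$. Now optimize in
$\beta$.
\end{proof}

\subsection{Cutting a convex set}
The next lemma is a perceptron-type argument. Charging greedy corrections at all
scales to one potential is the central idea of \cite{BIK}, and minima of a
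uniformly convex function serve as growth functionals in
\cite[Section~4.1]{Tal}. Our version keeps the pieces convex, which is essential
in Section~\ref{sec8}.

\begin{lemma}\label{lem-cut}
Let $p\ge2$, $L\ge1$ and $r>0$. Let $Q\subset V$ be compact and convex with
$\diam Q\le r$. Let $\Phi$ be continuous on $Q$, with
$\Delta\Phi(f,h)\ge\sigma_j^{-1}|f_j-h_j|^p$ for all $j$. Then $Q$ is a finite
union of nonempty compact convex sets $Q'$ with $\diam Q'\le r/2$ and
\[
\sum_{Q'}\exp\Bigl(-(12/r)^pL\bigl(\min_{Q'}\Phi-\min_Q\Phi\bigr)\Bigr)
\le\exp(52Se^{-L}).
\]
\end{lemma}

\begin{proof}
Put $\rho=r/12$, and let $\omega$ range over $\{\pm1,\pm i\}$. A \emph{cut at
$j$} is a constraint $\re(\omega h_j)\ge\nu\rho$, where $\nu\in\mathbb Z$ and
$\nu\rho$ is a value of $\re(\omega h_j)$ on $Q$. There are at most $52$ cuts at
each $j$. For a set $\cC$ of cuts, let $Q(\cC)$ be the part of $Q$ satisfying all
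of them. If it is nonempty, fix a minimizer $z(\cC)$ of $\Phi$ on it.

Given $f\in Q$, start with $\cC=\emptyset$ and write $z=z(\cC)$. If
$\re(\omega(f_j-z_j))>2\rho$ for some $j$ and $\omega$, add to $\cC$ a cut with
\[
\re(\omega z_j)+\rho\le\nu\rho\le\re(\omega f_j),
\]
and repeat. This cut is satisfied by $f$ but not by $z$, so it is new. The next
minimizer $z'$ has $|z'_j-z_j|\ge\rho$. Hence
$\Phi(z')\ge\Phi(z)+\rho^p/\sigma_j$ by \eqref{growth}. The procedure stops, and
then $f$ belongs to
\[
Q':=\{h\in Q(\cC)\colon\re(\omega(h_j-z(\cC)_j))\le2\rho
\text{ for all }j,\omega\}.
\]
This set is compact and convex, depends only on $\cC$, and has diameter at most
$4\sqrt2\rho\le r/2$. Moreover,
$\min_{Q'}\Phi-\min_Q\Phi\ge\rho^p\sum\sigma_j^{-1}$, with one term for each cut
in $\cC$. Summing over all $\cC$ bounds the sum in the lemma by
$\prod_j(1+e^{-L/\sigma_j})^{52}$. Finally, $e^{-L/\sigma_j}\le\sigma_je^{-L}$.
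\end{proof}

\subsection{Reducing the number of coordinates}
The following lemma removes $\log m$ from our estimates.

\begin{lemma}\label{lem-sub}
Let $p,D\ge1$, $P\ge2$, $\sigma_j\in(0,1]$ and $S=\sum_j\sigma_j\le Pu$. Let
$G\subset\CC^m$ satisfy $|x_j|^p\le\sigma_j$ and $\|x\|_p^p\le u$ for $x\in G$.
Assume that for every $t\in(0,1]$ the set $G$ contains a $t$-net in
$\ell_\infty$ with at most $(3/t)^{PD}$ points. Then there are a finite set
$G_0\subset G$ and indices $j_1,\dots,j_M$, $M\le4P^8D$, such that the vectors
$\tilde x:=(\sigma_{j_i}^{-1/p}x_{j_i})_{i\le M}$, $x\in G_0$, satisfy
\[
\|\tilde x\|_p^p\le\frac{2Mu}S,\qquad
\cG_p(G)\le\sqrt{\frac SM}\,\cG_p(\{\tilde x\colon x\in G_0\})+C\sqrt{puD}.
\]
\end{lemma}

\begin{proof}
Put $d(x,y)=\||x|^p-|y|^p\|_2$. On $G$ we have $d(x,y)^2\le2pu\|x-y\|_\infty$.
Let $G_i$ be a net as in the hypothesis at scale $t_i=2^{-i}P^{-2}$. Then
$\log|G_0|\le2P^2D$. Chaining along the nets $G_i$ gives
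\[
\cG_p(G)-\cG_p(G_0)\le C\sum_{i\ge0}\sqrt{put_i}\sqrt{PD\log(3/t_{i+1})}
\le C\sqrt{puD}.
\]

Draw $M=\lceil3P^8D\rceil$ independent indices with law $(\sigma_j/S)$. The
variables $|\tilde x_i|^p$ and $(|\tilde x_i|^p-|\tilde y_i|^p)^2$ lie in
$[0,1]$. The first has mean at most $u/S$, and the second has mean at least
$d(x,y)^2/S$. By Hoeffding's inequality and a union bound, some draw satisfies
\[
\frac{\|\tilde x\|_p^p}M\le\frac uS+P^{-3}\le\frac{2u}S,\qquad
d(x,y)^2\le\frac SMd(\tilde x,\tilde y)^2+SP^{-3},\quad\forall\,x,y\in G_0.
\]
Apply the Sudakov--Fernique inequality on $G_0$, comparing with
$\sqrt{S/M}\sum_ig_i|\tilde x_i|^p+\sqrt{SP^{-3}}\,g_x$, where the $g_x$ are
further independent standard Gaussians. The last term contributes at most
$\sqrt{2SP^{-3}\log|G_0|}\le2\sqrt{uD}$.
\end{proof}

\section{Proof of Theorem \ref{Th-main}}\label{sec5}

We may assume that $F$ is finite. Let $G\subset\CC^m$ be finite, and put
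$R=\max_G\|x\|_\infty$ and $u=\max_G\|x\|_p^p$. Fix an integer $b\ge1$, and set
\[
\kappa:=\frac12-\frac1p,\qquad
\beta:=\sum_{0\le i<b}2^{-i\kappa}\le C\min\Bigl\{\frac p{p-2},\ b\Bigr\}.
\]
The first two steps prove that
\begin{equation}\label{bern}
\cR_p(G)\le C(p)\,\gamma_{p,q}(G,\|\cdot\|_{p_1})\,R^{p/q-1}(\beta u)^{1/q'}
+C2^{-b/2}u .
\end{equation}

\subsection{Step 1: Choosing the chain}
We measure increments by the norms that govern the tails of Bernoulli sums
\cite{MS}:
\[
\|v\|_{(n)}:=\inf\{\|v'\|_1+2^{n/2}\|v''\|_2\colon v=v'+v''\}.
\]
They increase with $n$ and with $|v|$. Splitting off the $2^n$ largest entries
shows that
\begin{equation}\label{interp}
\|v\|_{(n)}\le2\cdot2^{n\vartheta}\|v\|_{1/(1-\vartheta)},
\quad0\le\vartheta\le\tfrac12.
\end{equation}
By Hoeffding's inequality,
$\PP[\sum_j\eta_jv_j>t\|v\|_{(n)}]\le e^{-2^{n-1}t^2}$ for $t\ge1$. Define
\[
\omega_n(x,d):=\sup_{\|h\|_{p_1}\le d}
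\bigl\|\min\{|x|^p,\ p|x|^{p-1}|h|\}\bigr\|_{(n)}.
\]
If $|x_j|\ge|z_j|$, then
$|x_j|^p-|z_j|^p\le\min\{|x_j|^p,p|x_j|^{p-1}|x_j-z_j|\}$. Therefore
\[
\bigl\||x|^p-|z|^p\bigr\|_{(n)}\le\omega_n(x,d)+\omega_n(z,d)
\quad\text{if }\|x-z\|_{p_1}\le d.
\]

Take an admissible sequence that eventually consists of singletons, and let
$d_n(x)$ be the $\ell_{p_1}$ diameter of $\cA_n(x)$. In each cell of $\cA_n$,
with diameter $d$, choose a point that \emph{minimizes} $\omega_n(\cdot,d)$. Let
$\pi_nx$ be the point chosen in $\cA_n(x)$. This choice gives
\[
\bigl\||x|^p-|\pi_nx|^p\bigr\|_{(n)}\le2\omega_n(x,d_n(x)),
\]
so every level of the chain is controlled by the same vector $x$. There are at
most $2^{2^{n+1}}$ increments $|\pi_{n+1}x|^p-|\pi_nx|^p$. The tail bound and a
union bound now yield
\begin{equation}\label{chain}
\cR_p(G)\le C\max_{x\in G}\sum_{n\ge0}\omega_n(x,d_n(x)).
\end{equation}

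\subsection{Step 2: Summing along the chain}
Fix $x\in G$. Let $x_1^*\ge x_2^*\ge\cdots$ be the ordered moduli of its entries,
continued by zeros. Let $J_l$ be the set of indices with rank in
$[2^l,2^{l+1})$, and put
\[
a_l:=2^l(x^*_{2^l})^{(p-1)q'},\qquad c_l:=2^l(x^*_{2^l})^p.
\]
Then $\sum_lc_l\le2u$ and $(\sum_la_l)^{1/q'}\le2R^{p/q-1}u^{1/q'}$. Let
$\|h\|_{p_1}\le d$ and $v=\min\{|x|^p,p|x|^{p-1}|h|\}$. Note that
$1-\frac1{p_1}=\frac1{q'}+\frac1p$. We split $v$ into three parts.

For $l<n$, H\"older's inequality gives
$\|v\mathbf 1_{J_l}\|_1\le pd\,2^{l/p}a_l^{1/q'}$.

On $J=\bigcup_{n\le l<n+b}J_l$, use \eqref{interp} with
$\vartheta=\frac1p+\frac\kappa{q'}$ and then H\"older's inequality:
\[
\|v\mathbf 1_J\|_{(n)}
\le2pd\,2^{n\vartheta}\bigl\||x|^{(p-1)q'}\mathbf 1_J\bigr\|_{1/(1-\kappa)}^{1/q'}
\le2pd\,2^{n/p}\Bigl(\sum_{n\le l<n+b}2^{(n-l)\kappa}a_l\Bigr)^{1/q'}.
\]

For $l\ge n+b$, the bound $v\le|x|^p$ gives
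$2^{n/2}\|v\mathbf 1_{J_l}\|_2\le2^{(n-l)/2}c_l$.

Altogether,
$\omega_n(x,d)\le2p\,2^{n/p}d\,y_n+\sum_{l\ge n+b}2^{(n-l)/2}c_l$, where
\[
y_n:=\sum_{l<n}2^{(l-n)/p}a_l^{1/q'}
+\Bigl(\sum_{n\le l<n+b}2^{(n-l)\kappa}a_l\Bigr)^{1/q'}.
\]
Apply Young's convolution inequality to the first sum, and change the order of
summation in the second. This gives
$\|(y_n)\|_{q'}\le C(p)(\beta\sum_la_l)^{1/q'}$. Now H\"older's inequality in $n$
and \eqref{chain} prove \eqref{bern}.

\subsection{Step 3: Averaging over the sample}
Put $Y_0=1+\sup_F\|f\|_{L_p(\mu)}^p$ and $Y=Y_0+\EE\Er_p(F,\bxi)<\infty$. For
$G=F(\bxi)$ we have $\EE u\le mY$ and
\[
\gamma_{p,q}(G,\|\cdot\|_{p_1})=m^{1/p_1}\gamma_{p,q}(F,\|\cdot\|_{L_{p_1}(\bxi)}).
\]
By \eqref{sym}, \eqref{bern}, H\"older's inequality and \eqref{hyp},
\[
\EE\Er_p\le C(p)(A/m)^{1/p}(\beta Y)^{1/q'}+C_12^{-b/2}Y.
\]
Take the least $b\ge1$ with $C_12^{-b/2}\le\frac12(A/m)^{1/p}$. Then
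$b\le C\log(em/A)$, and since $q\le p$,
\[
Y-Y_0=\EE\Er_p\le C(p)\Theta Y^{1/p'}+\tfrac12(A/m)^{1/p}Y.
\]
As $A\le m$, we have $(A/m)^{1/p}\le\Theta\le C(p)$. The last display therefore
gives $Y\le C(p)Y_0$, and then $\EE\Er_p\le C(p)\Theta Y_0$. \qed

\section{Proof of Theorem \ref{Th-Nik}}\label{sec6}

Only part (i) remains. View $X_N$ as a real space of dimension $n\le2N$, with
norm $\|\cdot\|=\|\cdot\|_{L_p(\mu)}$ and unit ball $B$. Fix $\bxi$. Put
$f_j=H^{-1/p}f(\xi^j)$ and $\sigma_j=\max_B|f_j|^p\le1$, and discard the
coordinates with $\sigma_j=0$. Let $u\ge\max_B\sum_j|f_j|^p$. We claim that
\begin{equation}\label{psi}
\cG_p(B)\le\psi(u):=C(p)\sqrt u\,
\Bigl(\sqrt{\log(2N)}+\min\{u,N\}^{1/2-1/p}\Bigr).
\end{equation}

An Auerbach basis $e^1,\dots,e^n$ gives $\sigma_j\le n^{p-1}\sum_i|e^i_j|^p$.
Hence $S\le(2N)^pu$. By Clarkson's inequality, $\Phi(f)=2^{p-1}\|f\|^p$ satisfies
\[
\Delta\Phi(f,h)\ge\|f-h\|^p\ge\sigma_j^{-1}|f_j-h_j|^p.
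\]
If $u\le N$, then \eqref{psi} follows from Theorem~\ref{Th-conv} with
$\Psi=\Phi$ and $\theta=p$.

Let $u>N$. By Lewis's theorem \cite{Lew}, an $n$-dimensional subspace of real
$L_p$ has a Euclidean norm with $\|f\|\le|f|_E\le n^{1/2-1/p}\|f\|$. This covers
complex $X_N$ as well, because $f\mapsto\re(e^{it}f)$ is a multiple of an isometry
into real $L_p(\mu\otimes dt)$, $t\in[0,2\pi]$. The function $\Psi(f)=2|f|_E^2$
satisfies $\Delta\Psi(f,h)\ge\|f-h\|^2$, and $\Psi\le2n^{1-2/p}$ on $B$.

The ball $B$ has $t$-nets of size at most $(3/t)^n$, so Lemma~\ref{lem-sub}
applies with $D=1$ and $P=(2N)^p$. The $M\le4P^8$ new coordinates satisfy
$|\tilde f_i|\le\|f\|$. Apply Theorem~\ref{Th-conv} to them, with unit weights
and $\theta=2$. We get
\[
\cG_p(B)\le C(p)\sqrt{\frac SM}\sqrt{\frac{2Mu}S}
\Bigl(\sqrt{\log(e+M)}+n^{1/2-1/p}\Bigr)+C\sqrt{pu},
\]
which proves \eqref{psi}.

Finally, if $\lambda=m/H\ge C(p)m_*/H$, then $\psi(\lambda)\le\va\lambda/24$ and
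$e^{-\va^2\lambda/15}\le\delta$. Lemma~\ref{lem-red} completes the proof. None of
the constants here or in Section~\ref{sec2} degenerates as $p\downarrow2$. \qed

\section{Proof of Theorem \ref{Th-univ}}\label{sec7}

Put $H=Ks$ and $\Lambda=\log(eN/s)$. For $f\in\Sigma_s$, condition \eqref{riesz}
gives
\[
\|f\|_\infty^2\le H\|f\|_{L_2(\mu)}^2\le H\|f\|_\infty^{2-p}\|f\|_{L_p(\mu)}^p .
\]
Thus $\|f\|_\infty^p\le H\|f\|_{L_p(\mu)}^p$. In particular, all functions in
\[
F_0:=\{f\in\Sigma_s\colon\|f\|_{L_p(\mu)}^p\le1/H\}
\]
are bounded by $1$.

Define $\rho\in(1,2]$ by $\rho'=2\Lambda$, and equip $\CC^N$ with the norm
$\|a\|:=N^{1/\rho'}\|a\|_\rho$. H\"older's inequality gives
\begin{equation}\label{norms}
\|f_a\|_\infty\le\|a\|\ \text{ for all }a,\qquad
\|a\|\le3\sqrt s\,\|a\|_2\ \text{ for $2s$-sparse }a.
\end{equation}
By \cite{BCL},
$\|a+b\|_\rho^2+\|a-b\|_\rho^2\ge2\|a\|_\rho^2+2(\rho-1)\|b\|_\rho^2$. Since
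$\rho-1\ge1/(2\Lambda)$, the function $\Phi(a):=4\Lambda\|a\|^2$ and all its
translates satisfy
\begin{equation}\label{two}
\Delta\Phi(a,b)\ge\|a-b\|^2\ge\|f_a-f_b\|_\infty^2.
\end{equation}

\subsection{The key lemma}

\begin{lemma}\label{lem-sparse}
Let $\mathbf x=(x^1,\dots,x^M)\in\Omega^M$. Let $T\subset F_0$ be finite, with
$\sum_j|f(x^j)|^p\le u$ on $T$. Then
\[
\cG_p(T(\mathbf x))\le C(p)\sqrt{u\Lambda\log(eH+M/\Lambda)}.
\]
\end{lemma}

\begin{proof}
Identify each $f\in T$ with an $s$-sparse coefficient vector. If $p=2$, these
vectors have $\|a\|\le3$, by \eqref{riesz} and \eqref{norms}. The lemma then
follows from Theorem~\ref{Th-conv}, applied to $T/3$ in the unit ball of
$\|\cdot\|$ with $\Psi=\Phi$, $\theta=2$, unit weights and $D_1=D_2=4\Lambda$.
From now on $1\le p<2$. For $0<\alpha<2$ and $t\ge0$, summing two geometric
series gives
\begin{equation}\label{geom}
\sum_kr_k^{-\alpha}\min\{t,r_k\}^2\le C(\alpha)t^{2-\alpha}.
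\end{equation}

\smallskip\noindent\textbf{Step 1 (Auxiliary points).}
There is $\mathbf y\in\Omega^{M_0}$, with $M_0\le CH^3\Lambda$, such that
\begin{equation}\label{aux}
\tfrac12\|f\|_{L_q(\mu)}\le\|f\|_{L_q(\mathbf y)}\le2\|f\|_{L_q(\mu)},
\quad\forall\,f\in\Sigma_{2s},\ q\in\{p,2\}.
\end{equation}
Indeed, $\Sigma_{2s}$ is a union of at most $e^{2s\Lambda}$ subspaces of real
dimension at most $4s$. Each of their $L_q(\mu)$ unit spheres has a
$\frac1{10}$-net of size at most $21^{4s}$, and $|f|^q\le2H$ on these spheres. By
Hoeffding's inequality, some $M_0\le CH^2s\Lambda$ points give
$0.9\le\|f\|_{L_q(\mathbf y)}\le1.1$ on all the nets. The triangle inequality
then gives \eqref{aux}.

\smallskip\noindent\textbf{Step 2 (The tree).}
Use as coordinates the values at the $M+M_0$ points of $\mathbf x$ and
$\mathbf y$, with unit weights. Put $L=\log(e+(M+M_0)/\Lambda)$ and
\[
\nu_k(f):=1+\bigl\lfloor Hr_k^{-2}\|\min\{|f|,r_k\}\|_{L_2(\mathbf y)}^2\bigr\rfloor .
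\]
By \eqref{geom} with $\alpha=2-p$, and by \eqref{aux},
\begin{equation}\label{nusum}
\sum_{k\ge0}r_k^p\nu_k(f)\le C+C(p)H\|f\|_{L_p(\mathbf y)}^p\le C(p),
\quad\forall\,f\in T.
\end{equation}

We build nested partitions of $T$ whose cells at level $k$ have diameter at most
$r_k$. The root is $T$. Given a cell $Q$ at level $k$, let
$Q^\nu=\{f\in Q\colon\nu_k(f)=\nu\}$. For $f_a,f_b\in Q^\nu$, at every point of
$\mathbf y$ we have
\[
|f_a-f_b|\le\min\{|f_a|,r_k\}+\min\{|f_b|,r_k\}.
\]
Hence $\|f_a-f_b\|_{L_2(\mathbf y)}\le2r_k\sqrt{\nu/H}$. By \eqref{norms},
\eqref{riesz} and \eqref{aux}, $\|a-b\|\le12r_k\sqrt\nu$. So a translate of
$\Phi$ takes values in $[0,576\Lambda\nu r_k^2]$ on the convex hull of $Q^\nu$,
and this hull has diameter at most $r_k$.

By \eqref{two}, Lemma~\ref{lem-cut} applies to the hull with exponent $2$. Each
term of its sum is at least $e^{-C\nu\Lambda L}$, and the sum is at most
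$e^{52\Lambda}$. Thus $Q^\nu$ splits into at most $e^{C_0\nu\Lambda L}$ cells of
diameter at most $r_{k+1}$. Make these cells children of $Q$, each with cost
$(C_0+1)\nu\Lambda L$. As $\sum_{\nu\ge1}e^{-\nu}<1$, we get a tree with costs. We
stop at a level $n$ where all cells have diameter $0$. By \eqref{nusum}, the first
condition of Lemma~\ref{lem-tree} holds with $\Gamma=C(p)\Lambda L$.

\smallskip\noindent\textbf{Step 3 (Chaining with lower envelopes).}
For $j\le M$ write $f_j=f(x^j)$, and put
\[
e_j(Q):=\min_{h\in Q}|h_j|^p,\qquad
Z_Q:=\sum_{j\le M}g_j\bigl(e_j(Q)-e_j(Q^-)\bigr).
\]
Then $\sum_jg_j|f_j|^p=\sum_jg_je_j(T)+\sum_{k=1}^nZ_{Q_k(f)}$. The first term on
the right is centered and does not depend on $f$. If $Q=Q_k(f)$, then
\[
0\le e_j(Q)-e_j(Q^-)\le|f_j|^p-(|f_j|-2r_k)_+^p
\le2p|f_j|^{p-1}\min\{|f_j|,r_k\}.
\]
By \eqref{geom} with $\alpha=p$, the variances $v(Q)$ of the $Z_Q$ satisfy
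$\sum_kr_k^{-p}v(Q_k(f))\le C(p)u$. Lemma~\ref{lem-tree} gives
$\cG_p(T(\mathbf x))\le C(p)\sqrt{u\Lambda L}$, and $L\le C\log(eH+M/\Lambda)$.
\end{proof}

\subsection{Conclusion of the proof}
Fix $\bxi$, and let $G=F_0(\bxi)$ and $u\ge\max\{m/H,\sup_G\|x\|_p^p\}$. The set
$G$ has $t$-nets in $\ell_\infty$ of size at most
$\binom Ns(3/t)^{2s}\le(3/t)^{3s\Lambda}$. So Lemma~\ref{lem-sub} applies with
$\sigma_j=1$, $S=m$, $D=\Lambda$ and $P=3H$. Applying Lemma~\ref{lem-sparse} to
the $M\le4P^8\Lambda$ selected points, we obtain
\[
\cG_p(G)\le C(p)\sqrt{u\Lambda\log(2H)}.
\]
Lemma~\ref{lem-red} with $F=H^{1/p}F_0$ proves the theorem. \qed

\begin{remark}\label{rem-walsh}
Consider the Walsh system on $\mathbb F_2^n$, so that $N=2^n$ and $K=1$. Let
$s=2^k$ with $1\le k<n$. Following \cite{BLLMR}, where the order
$s\log s\log(N/s)$ is shown to be necessary at fixed accuracy in a wide range, we
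test on subspaces. There are at least $2^{k(n-k)}$ subspaces $U$ of codimension
$k$. Each function $s^{1/p}\mathbf 1_U$ lies in $F$, and
$\operatorname{Var}(s\mathbf 1_U-s\mathbf 1_{U'})\ge s$ for $U\ne U'$. For
i.i.d.\ points, the central limit theorem and Sudakov's minoration give
\[
\liminf_{m\to\infty}\sqrt m\,\EE\Er_p(F,\bxi)\ge c\sqrt{s\log(2s)\log(eN/s)}.
\]
This matches the bound on the expectation proved above.
\end{remark}

\section{Proof of Theorem \ref{Th-conv}}\label{sec8}

We may assume that $T$ is finite and $u>0$. Choose $n\ge1$ so that $2r_n$ is at
most every nonzero $|f_j|$, $f\in T$. We first replace the process by one that is
affine on each leaf of a tree of convex sets. We then follow its penalized
maximum down the tree.

\subsection{Step 1: A tree of convex sets}
Put $L=\log(e+S/D_1)$. Starting from the root $B$, apply Lemma~\ref{lem-cut} to
every node, down to level $n$. A node $Q$ at level $k$ is then a compact convex
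set of diameter at most $r_k$. For $k\ge1$ put
\[
c(Q):=(12/r_{k-1})^pL\bigl(\min_Q\Phi-\min_{Q^-}\Phi\bigr)+52D_1.
\]
Since $Se^{-L}\le D_1$, this is a tree with costs. For each $f\in T$ fix a branch
$(Q_k(f))$ of nodes containing $f$. The minima of $\Phi$ telescope, so
\begin{equation}\label{Gam}
\sum_{k=1}^nr_k^pc(Q_k(f))\le\Gamma:=(6^p+104)D_1L.
\end{equation}

For $Q$ at level $k$, define
\[
I(Q):=\{j\colon|h_j|\ge r_k\text{ for all }h\in Q\},\qquad
v(Q):=r_k^{2p}|I(Q)|.
\]
The sets $I(Q)$ increase along each branch, and $I(B)=\emptyset$ at the root.
For $f\in T$,
\begin{equation}\label{mass}
\sum_{k=1}^nr_k^{-p}v(Q_k(f))=\sum_{k=1}^nr_k^p|I(Q_k(f))|
\le\sum_j\sum_{k\colon r_k\le|f_j|}r_k^p\le2u.
\end{equation}
If $f_j\ne0$, then $j\in I(Q_n(f))$ by the choice of $n$. Let $l(f,j)\ge1$ be the
first level $l$ with $j\in I(Q_l(f))$. At the preceding level some
$h\in Q_{l-1}(f)$ has $|h_j|<r_{l-1}$. Therefore
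\begin{equation}\label{entry}
|f_j|\le4r_{l(f,j)}.
\end{equation}

\subsection{Step 2: Linearization}
Fix a point $z^Q$ in each node. Take standard Gaussians $g_Q\in\RR$ and
$\zeta_{Q,j}\in\RR^2=\CC$, all independent. For $Q$ at level $k$, define an affine
function on $V$ by
\[
A_Q(h):=r_k^{p-1}\sum_{j\in I(Q)}\langle\zeta_{Q,j},h_j-z^Q_j\rangle .
\]
For $f\in T$ put
\[
Y_f:=\sum_{k=1}^nA_{Q_k(f)}(f),\qquad
W_f:=\sum_{k=1}^n\sqrt{v(Q_k(f))}\,g_{Q_k(f)}.
\]

Let $f,h\in T$. Let $Q$ be the last common node of their branches, and let $k$ be
its level. If $j\in I(Q)$, then $l:=l(f,j)=l(h,j)\le k$, and \eqref{entry} gives
\[
\bigl||f_j|^p-|h_j|^p\bigr|\le p(4r_l)^{p-1}|f_j-h_j|.
\]
The vector $\zeta_{Q_l(f),j}$ appears in $Y_f-Y_h$ with coefficient
$r_l^{p-1}(f_j-h_j)$. Hence
\[
\sum_{j\in I(Q)}(|f_j|^p-|h_j|^p)^2\le p^24^{2p}\,\EE(Y_f-Y_h)^2.
\]
If $j\notin I(Q)$, then either $f_j=0$ or $l(f,j)>k$, and likewise for $h$. So
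\eqref{entry} gives
\[
\sum_{j\notin I(Q)}\bigl(|f_j|^{2p}+|h_j|^{2p}\bigr)
\le4^{2p}\sum_{l>k}\bigl(v(Q_l(f))+v(Q_l(h))\bigr)=4^{2p}\,\EE(W_f-W_h)^2.
\]
The processes $Y$ and $W$ are independent. Apply the Sudakov--Fernique
inequality, and bound $\EE\max W$ by Lemma~\ref{lem-tree}, using \eqref{Gam} and
\eqref{mass}. This gives
\begin{equation}\label{SF}
\cG_p(T)\le p4^p\Bigl(\EE\max_{f\in T}Y_f+2\sqrt{2u\Gamma}\Bigr).
\end{equation}

\subsection{Step 3: The penalized maximum}
Let $t>0$. For a node $Q$ with path $Q_0,\dots,Q_k=Q$ from the root, put
\[
M_Q:=\max_{h\in Q}\Bigl[\sum_{l=1}^kA_{Q_l}(h)-t\Psi(h)\Bigr].
\]
Then $M_B\le0$ at the root, and $Y_f\le M_{Q_n(f)}+tD_2$.

We add the Gaussian terms one at a time, as in the usual analysis of regularized
online optimization. Let $J$ be an affine function minus $t\Psi$, and let $h^*$
maximize it on $Q$. Since $Q$ is convex, \eqref{growth} gives
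$J(h)\le J(h^*)-t|h_j-h_j^*|^\theta$ on $Q$. So for $a>0$ and a standard Gaussian
$\zeta\in\RR^2$,
\[
\max_{h\in Q}\bigl[J(h)+a\langle\zeta,h_j-z_j^Q\rangle\bigr]
\le\max_QJ+a\langle\zeta,h_j^*-z_j^Q\rangle
+\sup_{y\ge0}\bigl(a|\zeta|y-ty^\theta\bigr).
\]
The middle term has mean zero. The last term is at most
$(a|\zeta|)^{\theta'}t^{1-\theta'}$, and $\EE|\zeta|^{\theta'}\le2$. For
$a=r_k^{p-1}$ with $k\ge1$ we have $a^{\theta'}\le r_k^p$, because $r_k\le1$ and
$\theta\le p$.

Let $\EE_Q$ denote expectation over $(\zeta_{Q,j})_j$ only. Apply the preceding
bound for each $j\in I(Q)$ in turn, and use $Q\subset Q^-$. We obtain
\[
\EE_QM_Q\le M_{Q^-}+2t^{1-\theta'}r_k^p|I(Q)|.
\]
Since $\diam Q\le r_k$, the variable $M_Q$ is a $\sqrt{v(Q)}$-Lipschitz function
of $(\zeta_{Q,j})_j$. Thus $Z_Q:=M_Q-\EE_QM_Q$ satisfies
$\EE e^{\beta Z_Q}\le e^{\beta^2v(Q)/2}$. Summing along the branch of $f$ and
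using \eqref{mass}, we get
\[
Y_f\le tD_2+4t^{1-\theta'}u+\sum_{k=1}^nZ_{Q_k(f)}.
\]
Take $t=(u/D_2)^{1/\theta'}$ and apply Lemma~\ref{lem-tree} once more:
\[
\EE\max_{f\in T}Y_f\le5D_2^{1/\theta}u^{1/\theta'}+2\sqrt{2u\Gamma}.
\]
Together with \eqref{SF} and \eqref{Gam}, this proves Theorem~\ref{Th-conv}. \qed

\end{document}
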